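\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ept}{\operatorname{ept}}
\newcommand{\pt}{\operatorname{pt}_{\mathrm{pzf}}}
\newcommand{\thr}{\operatorname{th}_{\mathrm{pzf}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Short proofs for probabilistic zero forcing]{Short proofs of the tight
bounds for probabilistic zero forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jelassi, Portier and Sarkar that
probabilistic zero forcing, started from a suitable vertex, colors any connected
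graph on $n$ vertices in expected time at most $n/2+O(1)$. We start from a vertex
minimizing a slightly perturbed sum of distances, and follow the process along
shortest paths. The argument needs no analysis of small cut-sets, and it also gives
an exponential tail bound beyond time $n/2+O(1)$. The same estimate for paths yields,
in a few lines, their $O(\sqrt n)$ bound on the probabilistic throttling number.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In zero forcing, each vertex of a graph is blue or white, and a blue vertex with
exactly one white neighbor turns that neighbor blue. The process arose in the study
of minimum rank problems \cite{AIM} and in the control of quantum systems \cite{BG}.
Kang and Yi \cite{KY} proposed a random version, called \emph{probabilistic zero
forcing}. Let $G=(V,E)$ be a connected graph. If $S$ is the set of blue vertices at
the beginning of a step, then for each $u\in S$ and each white neighbor $x$ of $u$,
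the vertex $u$ \emph{forces} $x$ with probability
\[
  \frac{|N[u]\cap S|}{\deg(u)},
\]
where $N[u]$ consists of $u$ and its neighbors. These events are independent, and all
the vertices that are forced become blue at the end of the step.

For a nonempty initial blue set $S$, let $\pt(G,S)$ be the number of steps until every
vertex is blue, and let $\ept(G,S)=\bE[\pt(G,S)]$. The \emph{expected propagation
time} and the \emph{throttling number} of $G$ are
\[
  \ept(G)=\min_{v\in V}\ept(G,\{v\})
  \qquad\text{and}\qquad
  \thr(G)=\min_{\emptyset\ne S\subseteq V}\bigl(|S|+\ept(G,S)\bigr).
\]
The second parameter adapts to this process a notion of Butler and Young \cite{BY}.

Geneson and Hogben \cite[Theorem 6.5]{GH} showed that the largest throttling number of
a connected graph on $n$ vertices is $\Omega(\sqrt n)$ and $O(\sqrt n\log^2 n)$.
Narayanan and Sun \cite{NS} conjectured that the lower bound is the truth, and this was
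proved by Jelassi, Portier and Sarkar \cite{JPS}. We reprove their result with an
explicit leading constant.

\begin{theorem}
\label{thm:throttling}
Every connected graph $G$ on $n\ge 2$ vertices satisfies
$\thr(G)\le 3\sqrt n+O(\log n)$.
\end{theorem}

Our main concern is the process started from one vertex. For connected graphs on $n$
vertices, Chan et al.\ \cite{Chan} obtained $\ept(G)\le \frac{e}{e-1}n$. Narayanan and
Sun \cite[Theorem 4.11]{NS} lowered this to $n/2+O(\log n)$, and conjectured that the
error term can be made constant. This would be best possible, since the path has
expected propagation time $n/2+O(1)$ \cite[Proposition 2.2]{GH}. Jelassi, Portier and
Sarkar settled this conjecture as well.

\begin{theorem}[\cite{JPS}]
\label{thm:ept}
Every connected graph $G$ on $n$ vertices satisfies $\ept(G)\le n/2+O(1)$.
\end{theorem}

Their proof refines that of Narayanan and Sun. The starting point is selected among the
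cut-vertices and certain cut-sets of size two, and the process is compared with a slower
one that runs in three phases. The middle phase requires a case analysis, showing that
two vertices turn blue per step on average unless another such cut is met, and a
separate treatment of the cuts that are met. The last phase rests on
\cite[Lemma 4.10]{NS}.

We take a different route, with no cut-sets and no auxiliary process. It gives the
following stronger statement, which implies Theorem~\ref{thm:ept} by Jensen's
inequality.

\begin{theorem}
\label{thm:main}
There is an absolute constant $K$ such that every connected graph $G$ on $n$ vertices
has a vertex $v$ for which $T=\pt(G,\{v\})$ satisfies
\[
  \bE\bigl[e^{T/10}\bigr]\le e^{(n/2+K)/10}.
\]
In particular, $\bE[T]\le n/2+K$, and $\bP(T\ge n/2+K+t)\le e^{-t/10}$ for all $t\ge0$.
\end{theorem}

Section~\ref{sec:outline} describes the ideas and their origins.
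Section~\ref{sec:prelim} contains the probabilistic estimates, which are shared by the
two proofs. We deduce Theorem~\ref{thm:throttling} in Section~\ref{sec:throttling} and
Theorem~\ref{thm:main} in Section~\ref{sec:ept}.

\section{Outline of the proofs}
\label{sec:outline}

To bound the time at which a vertex $w$ turns blue, we take a path from the initial set
to $w$ and wait for the neighborhoods of its vertices to turn blue one after another.
We multiply the exponential moments of these waiting times, and then sum over $w$. This
scheme was used by Narayanan and Sun \cite[Lemma 3.5]{NS} to bound $\ept(G)$ in terms of
the radius. We use it with two estimates for a single waiting time: in the sense of
exponential moments, a blue vertex costs
\begin{itemize}
  \item at most $O(1+\log d)$ steps if it has degree $d$, and
  \item at most $(4k+1)/5$ steps if it has a blue neighbor and $k$ white neighbors.
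\end{itemize}
The first estimate is essentially known \cite{GH,NS}, and we include a short proof.
The second comes from the fact that such a vertex forces at least $4/3$ vertices on
average when $k\ge2$, which is also exploited in \cite{NS,JPS}. Thus a path of length
$m$ whose vertices have their neighbors in a set $A$ costs about $(4|A|+m)/5$ steps.

For Theorem~\ref{thm:throttling}, we borrow from \cite{JPS} the idea of growing a
connected set around each vertex until its neighborhood has order $\sqrt n$. A maximal
disjoint family of these neighborhoods provides the initial set.

The new ingredient in Theorem~\ref{thm:main} is the starting vertex. In a tree, no branch
at a \emph{median}, that is, at a vertex minimizing the sum of the distances to all
vertices, has more than $n/2$ vertices \cite{Zelinka}. In a general graph, we obtain a
substitute by comparing a median $v$ with the vertex ten steps along a shortest path
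from $v$. (A comparison of this kind, for a vertex of minimum eccentricity, appears in
Chung's proof that a graph of radius $r$ has an induced path on $2r-1$ vertices; see
\cite{ESS}.) The outcome is that the rest of the path satisfies
$17|A|+3m\le 10n+O(1)$. As $m\le|A|$, its cost is at most $n/2+O(1)$, and there is some
room left to pay for the sum over $w$.

It remains to pay for the first ten vertices of the path. They cost $O(\log b)$ steps,
where $b$ is the size of the ball of radius ten around $v$. We therefore add the size of
this ball to the function being minimized. This saves $b/20$ steps, which absorbs the
logarithm.

\section{Preliminaries}
\label{sec:prelim}

From now on, $G=(V,E)$ is a connected graph on $n\ge2$ vertices. We write $\dist$ for
the graph distance, $N(u)$ for the set of neighbors of $u$, and
$N[D]=\bigcup_{u\in D}N[u]$ for $D\subseteq V$. Logarithms are natural, all implied
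constants are absolute, and we do not try to optimize them.

The successive blue sets form a Markov chain, whose history up to time $t$ we denote by
$\mathcal F_t$. Let $T_w$ be the first time at which the vertex $w$ is blue. If the
initial set is $S$, then $\pt(G,S)=\max_w T_w$, so Jensen's inequality gives
\begin{equation}
\label{eq:union}
  e^{\ept(G,S)/10}\le \bE\bigl[e^{\pt(G,S)/10}\bigr]
  \le\sum_{w\in V}\bE\bigl[e^{T_w/10}\bigr].
\end{equation}

We use two standard facts about a binomial random variable $X$ with parameters $k$ and
$p$ and mean $\mu=kp$. For every $\theta\ge0$,
\begin{equation}
\label{eq:binomial}
  \bP(X\ge\lfloor\mu\rfloor)\ge\tfrac12
  \qquad\text{and}\qquad
  \bE\bigl[e^{-\theta X}\bigr]\le e^{-\mu(1-e^{-\theta})}.
\end{equation}
The first holds because the median of $X$ is at least $\lfloor\mu\rfloor$ \cite{KB}.
The second follows from $\bE[e^{-\theta X}]=(1-p(1-e^{-\theta}))^k$.

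\begin{lemma}
\label{lem:vertex}
There is an absolute constant $C\ge1$ with the following property. Start the process from
any set containing a vertex $u$, and let $\tau$ be the first time at which all of $N[u]$
is blue. Then:
\begin{enumerate}
  \item[(a)] $\bE[e^{\tau/10}]\le C\deg(u)^2$;
  \item[(b)] if $u$ initially has at least one blue neighbor and $k_0$ white neighbors,
  then $\bE[e^{\tau/10}]\le e^{(4k_0+1)/50}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\deg(u)$, and let $k_t$ and $y_t$ be the numbers of white and blue vertices in
$N[u]$ at time $t$. Condition on $\mathcal F_t$, write $k=k_t$ and $y=y_t$, and suppose
that $k\ge1$. The number $X$ of vertices forced by $u$ in the next step is binomial with
parameters $k$ and $y/d$, so its mean is
\[
  \mu=\frac{ky}{k+y-1}.
\]
Whatever the other vertices do, we have $k_{t+1}\le k-X$ and $y_{t+1}\ge y+X$.

(a) We have $\mu\ge1$ and $\mu\ge\min(k,y)/2$, and hence
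$\lfloor\mu\rfloor\ge\mu/2\ge\min(k,y)/4$. By \eqref{eq:binomial}, with probability at
least $1/2$ we get $k_{t+1}\le 3k/4$ or $y_{t+1}\ge5y/4$. In either case the ratio
$k_t/y_t$ is multiplied by at most $4/5$. Since this ratio never increases,
\[
  \bE[k_{t+1}/y_{t+1}\mid\mathcal F_t]\le\tfrac9{10}\,k_t/y_t ,
\]
and this also holds when $k_t=0$. The ratio is at most $d$ at time $0$, and at least
$1/d$ as long as $t<\tau$. Markov's inequality therefore gives
$\bP(\tau>t)\le d^2(9/10)^t$. As $9/10<e^{-1/10}$, we obtain
\[
  \bE\bigl[e^{\tau/10}\bigr]\le1+\sum_{t\ge0}e^{(t+1)/10}\,\bP(\tau>t)=O(d^2).
\]

(b) Now $y\ge2$ at all times. Set $f(0)=0$ and $f(j)=(4j+1)/50$ for $j\ge1$. We claim
that
\begin{equation}
\label{eq:drift}
  \bE\bigl[e^{f(k_{t+1})}\mid\mathcal F_t\bigr]\le e^{f(k)-1/10}.
\end{equation}
If $k=1$, then $u$ forces its white neighbor with probability $1$, and \eqref{eq:drift}
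holds because $f(1)=1/10$. If $k\ge2$, then $\mu\ge4/3$, since $\mu$ is nondecreasing in
both $k$ and $y$. Moreover $f(k_{t+1})\le f(k)-\theta X$ with $\theta=2/25$, and
$1-e^{-\theta}\ge\theta-\theta^2/2\ge3/40$. So \eqref{eq:binomial} gives
$\bE[e^{-\theta X}\mid\mathcal F_t]\le e^{-1/10}$, which proves \eqref{eq:drift}.

It follows that $\exp(\min(t,\tau)/10+f(k_t))$ is a supermartingale. Since $f\ge0$, we
have $\bE[e^{\min(t,\tau)/10}]\le e^{f(k_0)}$, and letting $t\to\infty$ completes the
proof.
\end{proof}

Applying the lemma repeatedly gives an estimate along any path.

\begin{lemma}
\label{lem:path}
Let $v_0v_1\dots v_\ell$ be a path in $G$, and start the process from any set containing
$v_0$. Let $J\subseteq\{1,\dots,\ell-1\}$, and let $A\subseteq V$ contain $N(v_i)$ for
every $i\in J$. Then
\[
  \bE\bigl[e^{T_{v_\ell}/10}\bigr]\le e^{(4|A|+|J|)/50}
  \prod_{\substack{0\le i<\ell\\ i\notin J}}C\deg(v_i)^2 .
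\]
\end{lemma}

\begin{proof}
For $0\le i\le\ell$, let $\tau_i$ be the first time at which all of
$N[\{v_0,\dots,v_{i-1}\}]$ is blue, so that $\tau_0=0$ and $T_{v_\ell}\le\tau_\ell$. At
time $\tau_i$ the vertex $v_i$ is blue, and so is $v_{i-1}$ if $i\ge1$. All the white
neighbors of $v_i$ at that time belong to
\[
  A_i=N(v_i)\setminus N[\{v_0,\dots,v_{i-1}\}].
\]
By the strong Markov property and Lemma~\ref{lem:vertex}, for $0\le i<\ell$ we have
\[
  \bE\bigl[e^{(\tau_{i+1}-\tau_i)/10}\mid\mathcal F_{\tau_i}\bigr]\le
  \begin{cases}
    e^{(4|A_i|+1)/50} & \text{if } i\in J,\\
    C\deg(v_i)^2 & \text{if } i\notin J.
  \end{cases}
\]
These bounds are deterministic, so their product bounds $\bE[e^{\tau_\ell/10}]$.
Finally, the sets $A_i$ with $i\in J$ are disjoint subsets of $A$.
\end{proof}

\section{Upper bound for the throttling number}
\label{sec:throttling}

\begin{proof}[Proof of Theorem~\ref{thm:throttling}]
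For each vertex $w$, grow a connected set $D_w$ one vertex at a time, beginning with $w$
and stopping as soon as $|N[D_w]|\ge\sqrt n$. If $z_w$ is the last vertex placed in
$D_w$, then $|N[D_w\setminus\{z_w\}]|<\sqrt n$. Let $S\subseteq V$ be maximal such that
the sets $N[D_s]$, $s\in S$, are pairwise disjoint. Then $|S|\le\sqrt n$. We start the
process from $S$.

Fix $w\in V$. By maximality, there are $s\in S$ and $x\in N[D_s]\cap N[D_w]$. The set
$D_s\cup\{x\}\cup D_w$ is connected, so it contains a path $v_0\dots v_\ell$ from $s$ to
$w$. Apply Lemma~\ref{lem:path} with
\[
  J=\bigl\{1\le i<\ell: v_i\notin\{z_s,x,z_w\}\bigr\}
  \qquad\text{and}\qquad
  A=N[D_s\setminus\{z_s\}]\cup N[D_w\setminus\{z_w\}].
\]
For $i\in J$ we have $N[v_i]\subseteq A$, so $|J|\le|A|<2\sqrt n$. At most four of the
indices $0,\dots,\ell-1$ lie outside $J$, and thus
\[
  \bE\bigl[e^{T_w/10}\bigr]\le(Cn^2)^4e^{2\sqrt n/10}.
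\]
By \eqref{eq:union}, we conclude that
$\ept(G,S)\le2\sqrt n+10\log(C^4n^9)=2\sqrt n+O(\log n)$.
\end{proof}

\section{Upper bound on the expected propagation time}
\label{sec:ept}

Let $B(z)$ denote the set of vertices at distance at most $10$ from a vertex $z$. Choose
a vertex $v$ minimizing
\[
  F(v)=|B(v)|+\sum_{x\in V}\dist(v,x),
\]
and put $b=|B(v)|$. For each vertex $u$ with $\dist(v,u)=10$, define
\begin{align*}
  W_u&=\{x\in V:\dist(v,x)=\dist(u,x)+10\},\\
  A_u&=\{x\in V:\dist(v,x)\ge\dist(u,x)+8\}.
\end{align*}
Thus $W_u\subseteq A_u$, and $W_u$ consists of the vertices that can be reached from $v$
by a shortest path through $u$. In particular, if $w\in W_u$, then every shortest path
from $u$ to $w$ lies in $W_u$. The following lemma is the only place where we use the
choice of $v$.

\begin{lemma}
\label{lem:median}
If $\dist(v,u)=10$ and $w\in W_u$, then
\[
  17|A_u|+3\dist(u,w)+b\le10n+31.
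\]
\end{lemma}

\begin{proof}
For $x\in V$, let $h(x)=10+\dist(v,x)-\dist(u,x)-\mathbf 1_{B(u)}(x)$. By the
minimality of $F(v)$,
\[
  b+\sum_{x\in V}h(x)=10n+F(v)-F(u)\le10n.
\]
We have $h(v)=-1$. Every $x\ne v$ satisfies $h(x)\ge0$: outside $B(u)$ this is the
triangle inequality, and inside $B(u)$ it follows from $\dist(u,x)\le10$ and
$\dist(v,x)\ge1$. Moreover, $h\ge17$ on $A_u$, and $h=20$ on $W_u\setminus B(u)$. The
last set contains at least $\dist(u,w)-10$ vertices of a shortest path from $u$ to $w$.
Hence
\[
  \sum_{x\in V}h(x)\ge-1+17|A_u|+3\bigl(\dist(u,w)-10\bigr),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial, so let $n\ge2$ and start the process from $\{v\}$. By
\eqref{eq:union}, it is enough to show that
\begin{equation}
\label{eq:goal}
  \sum_{w\in V}\bE\bigl[e^{T_w/10}\bigr]=O\bigl(e^{n/20}\bigr).
\end{equation}
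If $\dist(v,w)<10$, then Lemma~\ref{lem:path} with $J=A=\emptyset$ gives
$\bE[e^{T_w/10}]\le(Cn^2)^9$. These vertices contribute $O(n^{19})=O(e^{n/20})$ in
total. Every other vertex belongs to some $W_u$.

Fix $u$ with $\dist(v,u)=10$ and $w\in W_u$, and set
\[
  m=\dist(u,w)\qquad\text{and}\qquad s=s(w)=|A_u|-m.
\]
Take a shortest path $v_0v_1\dots v_{m+10}$ from $v$ to $w$ with $v_{10}=u$. For $i<10$
we have $N(v_i)\subseteq B(v)$, so $\deg(v_i)\le b$. For $i\ge10$, each neighbor $x$ of
$v_i$ satisfies $\dist(v,x)\ge i-1$ and $\dist(u,x)\le i-9$, so
$N(v_i)\subseteq A_u$. We may therefore apply Lemma~\ref{lem:path} with $A=A_u$ and
$J=\{i:10\le i<m+10\}$. Since Lemma~\ref{lem:median} gives
\[
  16|A_u|+4m=17|A_u|+3m-s\le10n+31-b-s,
\]
we obtain
\begin{equation}
\label{eq:target}
  \bE\bigl[e^{T_w/10}\bigr]\le(Cb^2)^{10}\,e^{(4|A_u|+m)/50}
  =O\bigl(e^{n/20}\,b^{20}e^{-b/200}\,e^{-s/200}\bigr).
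\end{equation}

The $m$ vertices $v_{10},\dots,v_{m+9}$ lie in $A_u$ and are at distance less than $m$
from $u$. So at most $|A_u|-m=s$ vertices of $A_u$ are at distance exactly $m$ from $u$,
and $w$ is one of them. In other words, for fixed $u$, the function $s(\cdot)$ is
positive on $W_u$ and takes each value $s$ at most $s$ times. There are at most $b$
choices for $u$. Summing \eqref{eq:target}, we find that
\[
  \sum_u\sum_{w\in W_u}\bE\bigl[e^{T_w/10}\bigr]
  =O\Bigl(e^{n/20}\cdot b^{21}e^{-b/200}\cdot\sum_{s\ge1}s\,e^{-s/200}\Bigr)
  =O\bigl(e^{n/20}\bigr),
\]
because the series converges and $b^{21}e^{-b/200}$ is bounded by an absolute constant.
This proves \eqref{eq:goal}. The last two assertions of the theorem follow from Jensen's
inequality and Markov's inequality, respectively.
\end{proof}

\end{document}
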